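\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}
\newcommand{\eop}{~$\Box$\par\medskip}

\begin{document}

\title{Analytic Functors of Arbitrary Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending a theorem of Joyal, Zawadowski identified the lax monoidal fibration of symmetric signatures with the fibration of finitary endofunctors on slices of $Set$ that weakly preserve wide pullbacks. We remove the assumption that the functors are finitary. An arbitrary functor between slices of $Set$ weakly preserves pullbacks and preserves cofiltered limits if and only if it is analytic, with possibly infinite arities, and its symmetry groups are closed and satisfy a descending chain condition on orbits. No size hypothesis is needed, because every endofunctor of $Set$ that preserves cofiltered limits is accessible. This gives equivalences of lax monoidal fibrations and of their fibrations of monoids.

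The condition on wide pullbacks leads to a larger class. The accessible functors satisfying it are the coproducts of quotients of representable functors by right simple semigroups. Contrary to a statement of Ad\'amek and Velebil, groups do not suffice. We also characterize the retracts of analytic functors, and show that they do not exhaust this class, even for countable arities.
\end{abstract}

MS Classification 18A35, 18C15, 18D30, 18M60, 20B07 (AMS 2020).

\tableofcontents

\section{Introduction}

Analytic functors allow us to treat symmetric multicategories as monads. The monads that arise in this way can be recognized by their preservation properties. M.~Zawadowski proved in \cite[Theorem 7.5 and Corollary 7.6]{Z} that the lax monoidal fibration of symmetric signatures is equivalent to the fibration of \emph{finitary} endofunctors on slices of $Set$ that weakly preserve wide pullbacks, with weakly cartesian transformations as morphisms. Consequently, symmetric multicategories correspond to the weakly cartesian monads on such functors. The case of one variable is due to A.~Joyal \cite{J}, whose condition on a finitary functor is that it weakly preserve pullbacks and preserve cofiltered limits.

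Our aim is to determine what these two conditions mean for functors that are not finitary. We call a set-valued functor on a category $\cK$ \emph{analytic} if it is a coproduct of functors $\cK(A,-)/G$, where $A$ is any object and $G$ is a group of automorphisms of $A$. One would hope that the accessible functors weakly preserving wide pullbacks are exactly the analytic ones, and this is stated in the abstract of \cite{AV}. It is not so: the functor of non-empty countable subsets is a counterexample. This functor is moreover a retract of an analytic one, so no list of limits and colimits to be preserved, or weakly preserved, characterizes all analytic functors.

Each of the two conditions has nevertheless an exact meaning. Call a permutation group \emph{Artinian} if, along every descending sequence of its subgroups, the orbit of each point is eventually constant. For any functor $F:Set_{/Q}\ra Set$ we prove the following.

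\begin{description}
\item[A.] $F$ weakly preserves pullbacks and preserves cofiltered limits if and only if $F$ is analytic and its groups are closed and Artinian (Theorem \ref{joyal}). Nothing is assumed about the size of $F$.
\item[B.] $F$ is accessible and weakly preserves wide pullbacks if and only if it is a coproduct of functors $Set_{/Q}(A,-)/S$, where $S$ is a semigroup of surjections $A\ra A$ over $Q$ such that $sS=S$ for all $s\in S$ (Theorem \ref{wide}). It is analytic exactly when all these semigroups are groups.
\end{description}

For finitary $F$ the arities $A$ are finite, and we get back the characterizations of Joyal and Zawadowski. In general we have five classes of endofunctors of $Set$, each strictly contained in the next:
\begin{enumerate}
\item the functors that weakly preserve pullbacks and preserve cofiltered limits;
\item the analytic functors;
\item the retracts of analytic functors;
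\item the accessible functors that weakly preserve wide pullbacks;
\item all functors that weakly preserve wide pullbacks.
\end{enumerate}
The first four differ already for countable arities. We do not classify the non-accessible functors in the fifth class.

Here is the plan of the paper. Section \ref{quot} introduces quotients of representable functors by semigroups and contains the first examples. In Section \ref{secwide} we prove B, over any complete and well-powered category, and describe the weakly cartesian transformations between the functors that occur in it.

In Section \ref{secjoyal} we prove A, over a class of categories that includes all presheaf categories. The main step is Theorem \ref{bounded}: an endofunctor of $Set$ that preserves cofiltered limits is automatically accessible. An example shows that weak preservation of these limits would not be enough.

In Section \ref{secfib} we return to the setting of \cite{Z}. Theorem \ref{fibration} and Corollary \ref{monads} identify the fibrations of signatures and of multicategories that correspond to Joyal's condition when finitarity is dropped. Section \ref{secret} characterizes the retracts of analytic functors and separates the third class above from the fourth. The combinatorics needed for this is in the Appendix.

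The formulation of Joyal's theorem with wide pullbacks appears in \cite{H} and \cite{AV}. Our counterexample does not affect the finitary theorem of \cite{AV}, which is the one used in \cite{Z}. M.~Fiore \cite{F} extended both finitary characterizations to presheaves on groupoids, and an $\infty$-categorical counterpart is given in \cite{GHK}. Analytic functors of arbitrary arity are described through generic elements by R.~Garner and T.~Hirschowitz \cite{GH}, following M.~Weber \cite{W}. Our Lemma \ref{full} is their kind of argument, which goes back to \cite{J}. Strict preservation of wide pullbacks leads to coproducts of representables, cf.\ \cite{CJ}, and the size of functors preserving finite limits is studied in \cite{AKT}. From other areas we borrow the Baer--Levi semigroup, cf.\ \cite[Chapter 8]{CP}, the adjunction of one-sided quotients to a semigroup, cf.\ \cite{C}, the maximal filter argument for linear compactness, and Morley's method of extracting indiscernibles \cite{M}.

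\section{Quotients of representable functors}\label{quot}

\subsection{Preliminaries, elements of a functor}

We use the axiom of choice. Throughout, $\cK$ is a locally small, complete and well-powered category, for instance $Set_{/Q}$. An \emph{extremal epimorphism} is a morphism that factors through no proper subobject of its codomain. It is an epimorphism, as $\cK$ has equalizers. A \emph{wide pullback} is the limit of a non-empty small family of morphisms with a common codomain. A \emph{chain} is a diagram indexed by the dual of a non-zero ordinal.

Let $F:\cK\ra Set$ be a functor. An \emph{element} of $F$ is an object $X$ together with $x\in F(X)$. A \emph{morphism of elements} $f:x\ra y$ is a morphism of $\cK$ such that $F(f)(x)=y$. An element is \emph{minimal} if every morphism into it is an extremal epimorphism in $\cK$.

The functor $F$ \emph{weakly preserves} a limit if the comparison function $F(\lim X_i)\ra\lim F(X_i)$ is onto. Thus $F$ weakly preserves the limits of a given shape if and only if every diagram of elements of that shape has a cone. A natural transformation $\tau:F\ra F'$ is \emph{weakly cartesian} if its naturality squares are weak pullbacks. This says that every morphism $f:y'\ra\tau(x)$ is also a morphism $y\ra x$, for some $y$ with $\tau(y)=y'$.

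We call $F$ \emph{bounded} if there is a set of elements such that every element receives a morphism from one of them. On a locally presentable category, accessible functors are bounded and small colimits of representable functors are accessible, cf.\ \cite{AR}.

We call $F$ \emph{connected} if $F(1)$ is a singleton. Every functor is a coproduct of connected ones, indexed by $F(1)$. It is bounded, or (weakly) preserves a given connected limit, if and only if all these summands have the same property. A functor with values in $Set_{/O}$ is an $O$-indexed family of set-valued functors, and we apply the results to it componentwise.

Two facts of infinite combinatorics will be used, cf.\ \cite[II.1.6]{K} and \cite[Chapter 9]{Je}.
\begin{description}
\item[The $\Delta$-system lemma.] For a regular uncountable $\lambda$, every $\lambda$-indexed family of finite sets has a subfamily with $\lambda$ indices in which any two members have the same intersection.
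\item[The Erd\H{o}s--Rado theorem.] For cardinals $\mu,\nu$ and finite $n$ there is $\lambda$ such that every colouring of the $n$-element subsets of $\lambda$ by $\nu$ colours has a homogeneous subset of size $\mu$.
\end{description}

\subsection{The basic definition}

A \emph{right simple semigroup} of endomorphisms of $A$ is a non-empty set $S\subseteq\cK(A,A)$ such that $sS=S$ for every $s\in S$. We write
\[ \cK(A,-)/S:\cK\longrightarrow Set \]
for the quotient of $\cK(A,-)$ by the equivalence relation generated by $u\sim us$, for $s\in S$. The class of $u$ is denoted by $[u]$. Since $usS=uS$, we have
\[ [u]=[v]\quad\mbox{if and only if}\quad uS=vS. \]
Groups of automorphisms are right simple, so the summands of analytic functors are of this form.

\begin{lemma}\label{basic}
Let $S$ be a right simple semigroup of endomorphisms of $A$, and let $F=\cK(A,-)/S$.
\begin{enumerate}
\item For $s\in S$, the morphism $us:[1_A]\ra[u]$ factors through every morphism of elements with codomain $[u]$. The functor $F$ is connected, bounded, and weakly preserves wide pullbacks.
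\item Suppose that $S$ consists of extremal epimorphisms. Then $[1_A]$ is minimal, and the following are equivalent: $S$ contains a monomorphism; $S$ is a group of automorphisms; $F$ is analytic.
\end{enumerate}
\end{lemma}

{\it Proof.} 1. If $f:[v]\ra[u]$, then $us=fvs'$ for some $s'\in S$, and $vs'$ is a morphism $[1_A]\ra[v]$. Hence every family of morphisms into $[u]$ has a cone. The other two claims are clear.

2. Put $a=[1_A]$. By 1, a member of $S$ factors through any morphism into $a$, so $a$ is minimal.

Suppose $s\in S$ is a monomorphism. Then it is invertible, and $s\in sS$ gives $1_A\in S$. For any $t\in S$ there is now $k\in S$ with $tk=1_A$. Being a monomorphism, $k$ is invertible. Thus $S$ is a group, and then $F$ is analytic.

Finally, suppose that $F$ is analytic. As it is connected, it is isomorphic to some $\cK(B,-)/G$. Let $b$ be the element corresponding to $[1_B]$. There are morphisms $u:a\ra b$ and $v:b\ra a$. Since $uv\in G$, the morphism $v$ is a monomorphism, and it is invertible by minimality of $a$. So all endomorphisms of $a$ are invertible, including the members of $S$.\eop

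\subsection{Simple examples}\label{examples}

1. {\em Finite arities.} A right simple semigroup of surjections of a finite object of $Set_{/Q}$ is a group.

\medskip

2. {\em Countable subsets.} Let $S$ consist of all surjections $\omega\ra\omega$ with infinite fibres. This is the dual form of the Baer--Levi semigroup. For $u:\omega\ra X$, the set $uS$ consists of the functions that have the same image as $u$ and whose non-empty fibres are infinite. Therefore $S$ is right simple, and $Set(\omega,-)/S$ is the functor $\Pc$ of non-empty, at most countable subsets. It preserves $\aleph_1$-filtered colimits. By Lemma \ref{basic}, it weakly preserves wide pullbacks and is not analytic.

\medskip

3. {\em Countable multisets.} The analytic functor $\cM=Set(\omega,-)/\Sym(\omega)$ assigns to $X$ the multisets on $X$ of total multiplicity $\aleph_0$. The support map $\cM\ra\Pc$ has a natural section, which gives each point of a subset the multiplicity $\aleph_0$. So analytic functors are not closed under retracts. On the other hand, preservation or weak preservation of any given limit or colimit passes to retracts, because the comparison map of a retract is a retract of the comparison map. Hence no family of such conditions defines the class of analytic functors.

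\section{Right simple semigroups vs wide pullbacks}\label{secwide}

\subsection{A characterization of the functors}

\begin{theorem}\label{wide}
A functor $F:\cK\ra Set$ is bounded and weakly preserves wide pullbacks if and only if
\[ F\cong\coprod_{i\in I}\cK(A_i,-)/S_i, \]
where $I$ is a set and each $S_i$ is a right simple semigroup of extremal epimorphisms $A_i\ra A_i$. In any such presentation, $F$ is analytic if and only if every $S_i$ is a group of automorphisms.
\end{theorem}

If $\cK$ is locally presentable, it follows that `bounded' can be replaced by `accessible' in this statement.

The proof rests on the following notion. A morphism of elements $p:z\ra x$ is \emph{saturated} if it factors through every morphism of elements with codomain $x$.

\begin{lemma}\label{saturated}
Let $F$ be bounded and weakly preserve wide pullbacks.
\begin{enumerate}
\item If $p$ is saturated, so are all composites $pk$ and $gp$.
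\item Every element is the codomain of a saturated morphism with minimal domain.
\item If $p:z\ra x$ is saturated and $f:y\ra x$ is arbitrary, then $p=fq$ for a saturated $q:z\ra y$.
\end{enumerate}
\end{lemma}

{\it Proof.} 1. For $pk$ this is clear. Let $f$ have the same codomain as $g$, and take a cone $gf'=fg'$. As $p$ factors through $f'$, the morphism $gp$ factors through $f$.

2. Fix a set of elements witnessing boundedness. The morphisms from its members to $x$ form a non-empty set, so some $p:z\ra x$ factors through all of them. Given $f:y\ra x$, there is a morphism $k$ from a member of our set to $y$, and $p$ factors through $fk$. Thus $p$ is saturated.

Say $z\in F(Z)$. Let $m:Z_0\ra Z$ be the intersection of all subobjects $Z'$ of $Z$ such that $z$ comes from $F(Z')$. This is a wide pullback, so $m$ is a morphism $z_0\ra z$ for some $z_0$. If a morphism into $z_0$ factors in $\cK$ through a monomorphism $n$, then $mn$ is one of the subobjects just intersected, and so $n$ is invertible. Hence $z_0$ is minimal, and $pm$ is as required.

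3. Take a saturated $q'$ with codomain $y$. Then $p=fq'k$ for some $k$, and we put $q=q'k$.\eop

\begin{lemma}\label{present}
Let $F$ be connected, bounded, and weakly preserve wide pullbacks. Let $a\in F(A)$ be the domain of a saturated morphism. Then the set $S$ of saturated endomorphisms of $a$ is a right simple semigroup, and $[u]\mapsto F(u)(a)$ is an isomorphism $\cK(A,-)/S\ra F$.
\end{lemma}

{\it Proof.} By Lemma \ref{saturated}(1), the morphism from $a$ to the unique element of $F(1)$ is saturated. By part 3 of that lemma, every element therefore receives a saturated morphism from $a$. In particular $S$ is non-empty. Parts 1 and 3 give $sS=S$ for $s\in S$. The transformation in the statement is well defined, and we have just seen that it is onto.

Let $u,v:a\ra x$ be two morphisms, and let $s\in S$. Then $us$ is saturated, so $us=vq$ for a saturated $q:a\ra a$. Thus $[u]=[v]$.\eop

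{\it Proof of Theorem \ref{wide}.} Sufficiency and the last assertion follow from Lemma \ref{basic}. For necessity we may assume that $F$ is connected. By Lemma \ref{saturated}(2) we can apply Lemma \ref{present} to a minimal element $a$. All endomorphisms of such an element are extremal epimorphisms.\eop

\subsection{Weakly cartesian transformations}

A natural transformation sends each connected summand of its domain into a connected summand of its codomain. So it is enough to describe the weakly cartesian transformations between connected functors. They amount to enlarging the semigroup.

\begin{proposition}\label{enlarge}
Let $F=\cK(A,-)/S$, where $S$ is a right simple semigroup of extremal epimorphisms. Let $F'$ be connected, bounded, and weakly preserve wide pullbacks. A transformation $\tau:F\ra F'$ is weakly cartesian if and only if, up to an isomorphism of the codomain, it is the quotient map
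\[ \cK(A,-)/S\longrightarrow\cK(A,-)/S' \]
for a right simple semigroup $S'\supseteq S$ of extremal epimorphisms.
\end{proposition}

{\it Proof.} Consider such a quotient map, and a morphism $f:[v]\ra[u]$ of elements of its codomain. For $s\in S$ there is $s'\in S'$ with $us=fvs'$. So $f$ is a morphism $[vs']\ra[u]$ of elements of $F$, and this is the required lifting.

Conversely, let $\tau$ be weakly cartesian and put $a=[1_A]$. By Lemma \ref{basic}, $a$ is minimal and the members of $S$ are saturated endomorphisms of $a$. Every morphism into $\tau(a)$ lifts to a morphism into $a$. Hence $\tau(a)$ is minimal, and the members of $S$ are saturated endomorphisms of $\tau(a)$. Now apply Lemma \ref{present} to $\tau(a)$.\eop

\section{Artinian groups vs cofiltered limits}\label{secjoyal}

In this section $\cK$ is also equipped with a faithful functor $U:\cK\ra Set$ that has a right adjoint $R$. For $Set_{/Q}$ we take the domain functor. For a presheaf category we take the disjoint union of the values of a presheaf. For a Grothendieck topos with enough points we take the disjoint union of the stalks at a conservative set of points.

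\subsection{Artinian permutation groups}

Let $G$ be a group of permutations of a set $N$. It is \emph{closed} if it contains every permutation that agrees, on each finite subset of $N$, with some member of $G$. It is \emph{Artinian} if, for every sequence of subgroups $H_0\supseteq H_1\supseteq\ldots$ and every $a\in N$, the sequence of orbits $H_na$ is eventually constant. A group of automorphisms of an object $A$ of $\cK$ is regarded as a group of permutations of $UA$.

\medskip

{\bf Examples.} Every group with finite orbits is Artinian, so compact permutation groups are closed and Artinian. A group acting on itself by translations is always closed. It is Artinian exactly when it satisfies the descending chain condition on subgroups. Thus the Pr\"ufer group $\mathbb{Z}(p^\infty)$ gives a closed Artinian group with an infinite orbit, whereas $\mathbb{Z}$ gives a closed group that is not Artinian.

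\subsection{A characterization with no size hypothesis}

\begin{theorem}\label{joyal}
A functor $F:\cK\ra Set$ weakly preserves pullbacks and preserves cofiltered limits if and only if
\[ F\cong\coprod_{i\in I}\cK(A_i,-)/G_i, \]
where $I$ is a set and each $G_i$ is a closed Artinian group of automorphisms of $A_i$.
\end{theorem}

We first decide which groups can occur. Then we show that a bounded functor with these preservation properties is analytic, and finally that boundedness is automatic.

\begin{lemma}\label{compact}
Let $G$ be a closed Artinian group of permutations of $N$, and let $u_i,v_i:N\ra X_i$ be a family of pairs of functions. If every finite subsystem of the equations $u_ig=v_i$ has a solution $g\in G$, then so does the whole system.
\end{lemma}

{\it Proof.} By a coset we mean a set $gH$, where $g\in G$ and $H$ is any subgroup. Inverses of cosets and non-empty intersections of cosets are cosets. The sets $C_i=\{g:u_ig=v_i\}$ are cosets with the finite intersection property. Extend them to a maximal family $\cF$ of cosets with this property. It is closed under finite intersections, and it contains every coset that meets all its members.

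Fix $a\in N$. Among the sets $Ca$, for $C\in\cF$, there is a least one. Otherwise we could find a descending sequence $g_nH_n$ in $\cF$ for which the sets $g_nH_na$ strictly decrease. As $g_nH_n=g_{n+1}H_n$, we would have $H_{n+1}\subseteq H_n$ and $H_{n+1}a\neq H_na$ for all $n$, which is impossible.

Choose $b$ in this least set. The coset $\{g:ga=b\}$ meets all members of $\cF$, so it belongs to $\cF$. There is only one $b$ for which this coset is in $\cF$, and we denote it by $f(a)$. The same argument, applied to the maximal family $\{C^{-1}:C\in\cF\}$, shows that $f:N\ra N$ is onto.

For every $C\in\cF$, the function $f$ agrees on each finite set with some member of $C$. Hence $f$ is injective, it belongs to the closed group $G$, and $u_if=v_i$ for all $i$.\eop

\begin{lemma}\label{groups}
Let $G$ be a group of automorphisms of $A$. The functor $F=\cK(A,-)/G$ preserves cofiltered limits if and only if $G$ is closed and Artinian.
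\end{lemma}

{\it Proof.} Let $G$ be closed and Artinian. A functor on a complete category preserves cofiltered limits as soon as it preserves limits of chains, by the dual of \cite[1.5 and 1.7]{AR}. Consider a chain with morphisms $r_{\alpha\beta}:X_\alpha\ra X_\beta$, for $\beta\leq\alpha<\lambda$. As $U$ is faithful, Lemma \ref{compact} applies to equations between morphisms of $\cK$.

Let $(u_\alpha)$ and $(v_\alpha)$ be cones with vertex $A$ such that $[u_\alpha]=[v_\alpha]$ for all $\alpha$. Each equation $u_\alpha g=v_\alpha$ has a solution and implies the preceding equations. So there is a common solution, and the comparison function is injective.

Let $x_\alpha\in F(X_\alpha)$ be a compatible family. We choose compatible representatives $u_\alpha$ by recursion. Having chosen $u_\beta$ for $\beta<\alpha$, take any representative $v$ of $x_\alpha$. For the same reason as above, the equations $r_{\alpha\beta}vg=u_\beta$, for $\beta<\alpha$, have a common solution $g$. We put $u_\alpha=vg$. So the comparison function is onto.

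Conversely, suppose that $F$ preserves cofiltered limits. Then so does $FR\cong Set(UA,-)/G$, and we may assume that $\cK=Set$.

The set $A+\{*\}$ is the limit of the sets $J+\{*\}$, for finite $J\subseteq A$, with projections $r_J$ sending the complement of $J$ to $*$. Let $\iota:A\ra A+\{*\}$ be the inclusion, and let $f$ be a permutation that agrees on each finite set with a member of $G$. If $g\in G$ agrees with $f$ on $f^{-1}(J)$, then $r_J\iota f=r_J\iota g$. Thus $[\iota f]$ and $[\iota]$ have the same projections, and so they are equal. Hence $f\in G$, and $G$ is closed.

Suppose that $G$ is not Artinian. Passing to a subsequence, we get a point $a$, descending subgroups $H_n$, and $h_n\in H_n$ with $h_na\notin H_{n+1}a$. Replacing $H_n$ by the group generated by $\{h_m:m\geq n\}$, we may assume that $H_0a=\{b_0,b_1,\ldots\}$ is countable.

Put $g_0=1$, and choose $g_{n+1}\in g_nH_n$ so that $b_n\notin g_{n+1}H_{n+1}a$. If $b_n\notin g_nH_na$, we can take $g_{n+1}=g_n$. If $b_n=g_nha$ with $h\in H_n$, we can take $g_{n+1}=g_nhh_n^{-1}$. Then
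\[ \bigcap_n g_nH_na=\emptyset. \]
Let $q_n:A\ra A/H_n$ be the projection onto the set of orbits. Both $(q_n)$ and $(q_ng_n^{-1})$ are cones over the chain of the sets $A/H_n$, and $[q_n]=[q_ng_n^{-1}]$. Since the comparison function is injective, there is $g\in G$ with $q_ng_n^{-1}g=q_n$ for all $n$. But then $ga$ belongs to every $g_nH_na$, a contradiction.\eop

In particular, $X\mapsto X^{\mathbb{Z}}/\mathbb{Z}$ is an analytic functor that does not preserve cofiltered limits.

\begin{lemma}\label{chains}
A bounded functor $F:\cK\ra Set$ that weakly preserves pullbacks and limits of chains is analytic.
\end{lemma}

{\it Proof.} Given morphisms of elements $f_\alpha:y_\alpha\ra x$, for $\alpha<\lambda$, we build a chain of elements $(z_\alpha)_{\alpha\leq\lambda}$. We start with $z_0=x$, take for $z_{\alpha+1}$ a cone over $z_\alpha\ra x\leftarrow y_\alpha$, and at a limit ordinal take a cone over the chain built so far. Then $z_\lambda\ra x$ factors through all the $f_\alpha$. So $F$ weakly preserves wide pullbacks.

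By Theorem \ref{wide} we may assume that $F=\cK(A,-)/S$, with $S$ consisting of extremal epimorphisms. Put $a=[1_A]$, fix $s\in S$, and let $\lambda$ be an infinite cardinal greater than $|UA\times UA|$. There is a chain indexed by the ordinals $\alpha\leq\lambda$ in which every term is $a$ and every morphism from a successor stage to its predecessor is $s$. Indeed, at a limit stage we take any cone and compose it with a morphism from $a$ to its vertex.

Let $p_\alpha:a\ra a$ be the morphism from stage $\lambda$ to stage $\alpha$. The functions $Up_\alpha$ are onto, since $a$ is minimal and the left adjoint $U$ preserves epimorphisms. We have $p_\alpha=sp_{\alpha+1}$. If $Us$ were not injective, the kernels of the $Up_\alpha$ would form a strictly decreasing $\lambda$-sequence of subsets of $UA\times UA$. So $Us$ is injective and $s$ is a monomorphism. By Lemma \ref{basic}, $F$ is analytic.\eop

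The next result needs no assumption about pullbacks. For endofunctors of $Set$, being bounded is equivalent to being accessible, cf.\ \cite{AP}.

\begin{theorem}\label{bounded}
Every functor $F:Set\ra Set$ that preserves cofiltered limits is bounded.
\end{theorem}

{\it Proof.} Partial functions from $X$ to $Y$ are the same as functions $X+\{*\}\ra Y+\{*\}$ that fix $*$. So $F_+(X)=F(X+\{*\})$ is a functor on sets and partial functions. For any such functor $H$, an element $x\in H(X)$ and $J\subseteq X$, we write $x|_J\in H(J)$ for the image of $x$ under the partial identity from $X$ to $J$. As $X+\{*\}$ is the limit of the finite sets $J+\{*\}$, the functor $H=F_+$ satisfies
\begin{equation}\label{finite}
H(X)\cong\lim_{J\subseteq X\ \mathrm{finite}}H(J).
\end{equation}
We assume that $F$ is not bounded, and reach a contradiction in three steps.

\medskip

{\em Step 1. Elements depending on many points.} For $E\subseteq X$, let $e_E$ be the partial identity of $X$ with domain $E$. Call $p\in X$ \emph{essential} for $x\in F_+(X)$ if $e_{X\setminus\{p\}}$ does not fix $x$. Let $E$ be the set of essential points. For finite $J$, the element $x$ is fixed by the composite of the maps $e_{X\setminus\{p\}}$, for $p\in J\setminus E$. So $x$ and $F_+(e_E)(x)$ have the same restriction to $J$. By (\ref{finite}) they are equal, and $x$ comes from $F_+(E)$. Since every non-empty set has the form $X+\{*\}$ and $F$ is not bounded, there are elements with arbitrarily many essential points.

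Let $\lambda$ be regular and uncountable, and let $x$ have at least $\lambda$ essential points. By (\ref{finite}), each essential point $p$ is essential for $x|_{J_p}$, for some finite $J_p\ni p$. By the $\Delta$-system lemma we can keep $\lambda$ points $p$ so that the sets $J_p$ have the same size, any two of them meet in the same set $D$, and $p\notin D$. We restrict $x$ to the union of these sets. After renaming, we get an element of $F_+(D+\lambda\times K)$, with $K$ finite, and the sets $J_p$ become the sets $D+\{i\}\times K$.

There are countably many possibilities for the sizes of $D$ and $K$, so one pair serves for arbitrarily large $\lambda$. Fix it and put
\[ H(I)=F_+(D+I\times K). \]
This functor satisfies (\ref{finite}), and its restriction to total functions preserves cofiltered limits. Call an element of $H$ \emph{null} if it comes from $H(\emptyset)$. A null element has no essential points outside $D$. Therefore there are arbitrarily large sets $I$ carrying an element $x\in H(I)$ for which no $x|_{\{i\}}$ is null. We call such elements \emph{full}. Restrictions of full elements are full.

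\medskip

{\em Step 2. Indiscernibles.} For a linearly ordered set $J$ with $n$ elements, identify $H(J)$ with $H(n)$ by the order isomorphism. Call a sequence $(t_0,\ldots,t_{n-1})$, with $t_j\in H(j)$, \emph{large} if there are arbitrarily large linear orders $I$ with a full $x\in H(I)$ such that $x|_J=t_{|J|}$ whenever $|J|<n$. The empty sequence is large by Step 1.

Every large sequence has a large extension. To see this, colour the $n$-element subsets $J$ of a witnessing order by $x|_J\in H(n)$. The Erd\H{o}s--Rado theorem gives homogeneous subsets of arbitrarily large sizes. The colours form a set, so a single colour $t_n$ occurs for arbitrarily large sizes. We restrict the witnesses to these subsets.

We obtain an infinite sequence $(t_n)$ such that $t_1$ is not null and $t_n|_J=t_{|J|}$ for all $J\subseteq n$. By (\ref{finite}), every linear order $I$ carries a unique $x_I\in H(I)$ with $x_I|_J=t_{|J|}$ for all finite $J$. By uniqueness, these elements are preserved by order isomorphisms.

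\medskip

{\em Step 3. Moving a point to infinity.} Put $I=\mathbb{Q}\setminus\{0\}$. Let $j:I\ra I+\{\infty\}$ be the inclusion, and let $k:\mathbb{Q}\ra I+\{\infty\}$ be its extension sending $0$ to $\infty$. For finite $J\subseteq I$, let $r_J:I+\{\infty\}\ra J+\{\infty\}$ be the \emph{total} function that fixes $J$ and sends everything else to $\infty$. These functions form a cofiltered limit cone, which $H$ preserves.

For each such $J$ there is an order isomorphism $\varphi:\mathbb{Q}\ra I$ fixing $J$ pointwise. We have $r_Jj\varphi=r_Jk$ and $H(\varphi)(x_{\mathbb{Q}})=x_I$. Hence $H(j)(x_I)$ and $H(k)(x_{\mathbb{Q}})$ have the same image under every $H(r_J)$, and so
\[ H(j)(x_I)=H(k)(x_{\mathbb{Q}}). \]
Restrict both sides to $\{\infty\}$. On the left we get a null element, because $\infty$ is not in the image of $j$. On the right we get $t_1$, which is not null.\eop

{\it Proof of Theorem \ref{joyal}.} Sufficiency follows from Lemmas \ref{basic} and \ref{groups}. Suppose that $F$ weakly preserves pullbacks and preserves cofiltered limits. Then $FR:Set\ra Set$ preserves cofiltered limits, so it is bounded by Theorem \ref{bounded}.

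Let $x\in F(X)$. The unit $\eta:X\ra RUX$ is a monomorphism, as $U$ is faithful. The element $F(\eta)(x)$ is in the image of $FR(f)$ for some $f:Y\ra UX$, where $Y$ belongs to a set independent of $x$. By weak preservation of pullbacks, $x$ comes from $F(X\times_{RUX}RY)$, and this pullback is a subobject of $RY$. Since $\cK$ is well-powered, $F$ is bounded. It is analytic by Lemma \ref{chains}, and its groups are closed and Artinian by Lemma \ref{groups}.\eop

\subsection{The functor of choice functions}

The following example shows that boundedness cannot be omitted from Theorem \ref{wide} or from Lemma \ref{chains}. It also shows that Theorem \ref{bounded} fails for weak preservation.

\begin{proposition}
There is a functor $Ch:Set\ra Set$ that weakly preserves wide pullbacks and cofiltered limits, and is not bounded.
\end{proposition}

{\it Proof.} Let $Ch(X)$ be the set of pairs $(A,c)$, where $A\subseteq X$ is non-empty and $c$ picks a point in each non-empty subset of $A$. A function $f$ sends $(A,c)$ to $(f(A),c')$, where $c'(V)=f(c(A\cap f^{-1}(V)))$. This is a functor. It is not bounded, as $A$ may have any size.

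To get a cone over a diagram of elements $(A_i,c_i)$, we form the limit $P$ of the sets $A_i$, with projections $\pi_i$. We need the $\pi_i$ to be onto, and we need a choice function $c$ on $P$ with $\pi_i(c(\pi_i^{-1}(V)))=c_i(V)$. On subsets not of the form $\pi_i^{-1}(V)$ it can be arbitrary.

Consider a family $f_i:(A_i,c_i)\ra(B,e)$. The projections are onto because the $f_i$ are. If $W\subseteq P$ is the inverse image of a non-empty $V\subseteq B$, put $c(W)=(c_i(f_i^{-1}(V)))_i$. All these coordinates lie over $e(V)$. Any other $W$ has the form $\pi_i^{-1}(V)$ for at most one $i$. Indeed, suppose it has this form for $i\neq j$, and let $z\in W$ and $z'\in P$ lie over the same point of $B$. The point obtained from $z'$ by replacing its $i$-th coordinate by $z_i$ is in $W$, and hence so is $z'$. If there is exactly one such $i$, we take for $c(W)$ any point over $c_i(V)$.

For cofiltered limits it suffices to consider inverse systems $f_{ji}:A_j\ra A_i$ over directed posets. For non-empty $V\subseteq A_i$, the points $c_j(f_{ji}^{-1}(V))$, for $j\geq i$, are compatible and define a point of $P$ over $c_i(V)$. Taking singletons for $V$, we see that the projections are onto. It follows that this point depends only on the set $\pi_i^{-1}(V)$, and we take it as the value of $c$.\eop

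\section{Artinian signatures vs analytic functors}\label{secfib}

\subsection{The fibration of signatures of arbitrary arity}

We recall the following from \cite[Section 4]{Z}. The objects over $O$ of the lax monoidal fibration $Exp(Set)\ra Set$ are the endofunctors of $Set_{/O}$, and the tensor is composition. A morphism $F\ra F'$ over $u:O\ra Q$ is a natural transformation $Fu^*\ra u^*F'$. Equivalently, it is a transformation $u_!Fu^*\ra F'$, and one of the two is weakly cartesian if and only if the other is \cite[Lemma 4.1]{Z}. The functors weakly preserving pullbacks and the weakly cartesian transformations form a lax monoidal sub-bifibration $wCart(Set)$ \cite[Proposition 4.3]{Z}. Its reindexing and coreindexing functors are $F'\mapsto u^*F'u_!$ and $F\mapsto u_!Fu^*$.

Let $\cJ$ be the full subcategory of $wCart(Set)$ consisting of all the functors that preserve cofiltered limits. It contains the identities and is closed under composition. As $u_!$ and $u^*$ preserve these limits, $\cJ$ is again a lax monoidal sub-bifibration.

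We now allow all cardinals as arities in the symmetric signatures of \cite[Section 7.1]{Z}. A \emph{signature} over $O$ is a set $B$ of operations. Each $b\in B$ has an arity $|b|$, which is a cardinal, an output type $\partial_b^-\in O$, and input types $\partial_b^+:|b|\ra O$. The group $\Sym(n)$ acts on the right on the operations of arity $n$, so that
\[ \partial^-_{b\sigma}=\partial^-_b,\qquad \partial^+_{b\sigma}=\partial^+_b\sigma. \]
A morphism over $u:O\ra Q$ is an equivariant function that preserves arities and changes types by $u$. This defines a category $Sig_\infty$ over $Set$. We call a signature \emph{Artinian} if the stabilizer $G_b\subseteq\Sym(|b|)$ of every operation is closed and Artinian. These signatures form a full subcategory $Sig_{art}$, which contains all signatures with finite arities.

For $X$ in $Set_{/O}$, let $B\star X$ be the set of pairs $(b,x)$, where $x:(|b|,\partial_b^+)\ra X$ is a morphism over $O$, divided by the relation $(b,x)\sim(b\sigma,x\sigma)$. The class $[b,x]$ has type $\partial_b^-$. For $f:B\ra C$ and $h:X\ra Y$ over the same function $u$, we put $(f\star h)[b,x]=[f(b),hx]$. This gives a functor over $Set$
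\[ rep:Sig_\infty\longrightarrow Exp(Set),\qquad rep(B)=B\star(-). \]

The orbit of $b$ contributes to $rep(B)$ the summand $Set_{/O}((|b|,\partial_b^+),-)/G_b$, placed over $\partial_b^-$. Every group $G$ of automorphisms of an object $(n,d)$ occurs in this way: take as operations the cosets $G\sigma$ in $\Sym(n)$, with input types $d\sigma$. So, up to isomorphism, the functors $rep(B)$ are exactly the analytic endofunctors.

\subsection*{The monoidal structure}

An operation of arity $n$ in $B\otimes C$ is a class of triples $(b,(c_i)_{i\in|b|},\theta)$, where $\partial^-_{c_i}=\partial_b^+(i)$ and $\theta:n\ra\coprod_i|c_i|$ is a bijection. The identifications are
\[ (b,(c_i)_i,\theta)\sim(b\sigma,(c_{\sigma(i)}\tau_i)_i,\psi^{-1}\theta), \]
where $\sigma\in\Sym(|b|)$, $\tau_i\in\Sym(|c_{\sigma(i)}|)$ and $\psi(i,j)=(\sigma(i),\tau_i(j))$. The output type is $\partial^-_b$, the input types are $[\partial^+_{c_i}]_i\circ\theta$, and $\Sym(n)$ acts by composition with $\theta$. A pair of morphisms over $u$ acts on $b$ and on the $c_i$. The unit $I_O$ has one unary operation $o\ra o$ for each $o\in O$.

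We have $I_O\star X\cong X$ and
\begin{equation}\label{tensor}
B\star(C\star X)\cong(B\otimes C)\star X.
\end{equation}
Indeed, both sides of (\ref{tensor}) are the set of well-typed triples $(b,(c_i)_i,x)$, with $x:\coprod_i|c_i|\ra X$, divided by the identification of such a triple with $(b\sigma,(c_{\sigma(i)}\tau_i)_i,x\psi)$. Morphisms over $u$ act on the three entries in the same way on both sides, so the isomorphism is natural with respect to them.

The associativity and unit isomorphisms of $\otimes$ are those that correspond, under these identifications, to identity transformations. Lemma \ref{full} below shows that they exist, are natural, and satisfy the coherence axioms. The monoids for $\otimes$ are the \emph{symmetric multicategories of arbitrary arity}.

\subsection{A characterization of the fibration of Artinian signatures}

\begin{theorem}\label{fibration}
Artinian signatures form a lax monoidal fibration over $Set$, and $rep$ restricts to an equivalence of lax monoidal fibrations $Sig_{art}\ra\cJ$. Thus its essential image has as objects all endofunctors on slices of $Set$ that weakly preserve pullbacks and preserve cofiltered limits, and as morphisms all weakly cartesian transformations between them.
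\end{theorem}

Passing to monoids, we obtain the corresponding statement about monads.

\begin{corollary}\label{monads}
The fibration of symmetric multicategories of arbitrary arity with closed Artinian stabilizers is equivalent to the fibration of all weakly cartesian monads on slices of $Set$ that preserve cofiltered limits. The morphisms over $u$ in the latter are the weakly cartesian morphisms of monads with functor part $u^*$.
\end{corollary}

Only the morphisms remain to be examined.

\begin{lemma}\label{full}
The functor $rep$ takes values in $wCart(Set)$, and $rep:Sig_\infty\ra wCart(Set)$ is full and faithful.
\end{lemma}

{\it Proof.} Analytic functors weakly preserve pullbacks by Lemma \ref{basic}. For $u:O\ra Q$, let $u_!B$ be the signature $B$ with its types composed with $u$. Morphisms $B\ra C$ over $u$ are the same as morphisms $u_!B\ra C$ over $1_Q$. Moreover, the adjunction $u_!\dashv u^*$ gives $u_!(B\star u^*Y)\cong(u_!B)\star Y$, and under this isomorphism the two morphisms have the same representation. So it is enough to work in one fibre.

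Let $f:B\ra C$ and $h:X\ra Y$, and suppose that $[f(b),y]=[c,hx]$. Changing the representative $(c,x)$, we may assume that $c=f(b)$ and $hx=y$. Then $[b,x]$ is mapped both to $[b,y]$ and to $[c,x]$. So $rep(f)$ is weakly cartesian.

Call an element \emph{generic} if every morphism of elements into it has a section. We claim that $[b,x]$ is generic if and only if $x$ is bijective. If $h$ is a section of $x:[b,1]\ra[b,x]$, then $xh=1$ and $hx\in G_b$, so $x$ is bijective. For the converse it is enough to consider $[b,1]$. The domain of any morphism $h$ into $[b,1]$ can be written as $[b,y]$ with $hy=1$, and then $y$ is a section.

Let $\tau:rep(B)\ra rep(C)$ be weakly cartesian. It preserves generic elements: we lift a morphism, take a section, and apply $\tau$. Hence $\tau[b,1]=[f(b),1]$ for a unique operation $f(b)$, which has the arity and the types of $b$. By naturality, $\tau[b,x]=[f(b),x]$ for all $x$. Applying this to $[b\sigma,\sigma]=[b,1]$ gives $f(b\sigma)=f(b)\sigma$. So $f$ is the unique morphism with $rep(f)=\tau$.\eop

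{\it Proof of Theorem \ref{fibration}.} By Lemma \ref{groups}, a signature $B$ is Artinian if and only if $rep(B)$ belongs to $\cJ$. Thus $Sig_{art}$ contains the units and, by (\ref{tensor}), is closed under the tensor. By Theorem \ref{joyal}, every object of $\cJ$ is isomorphic in its fibre to some $rep(B)$. Together with Lemma \ref{full}, this shows that $rep:Sig_{art}\ra\cJ$ is an equivalence over $Set$. In particular, $Sig_{art}$ is a bifibration and $rep$ preserves prone and supine morphisms. By (\ref{tensor}) and the choice of the coherence isomorphisms, it is strong monoidal.\eop

{\bf Remarks}
\begin{enumerate}
\item A minimal element of a finitary functor on $Set_{/Q}$ lives on a finite object. So Theorem \ref{wide} and Lemma \ref{full} contain the characterization in \cite[Theorem 7.5]{Z}. If `finitary' is replaced there by `accessible', the objects are described by Theorem \ref{wide} and the morphisms by Proposition \ref{enlarge}.

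\item A weakly cartesian monad structure does not force the semigroups to be groups. Consider the multicategory with one type and exactly one operation in each of the arities $1$ and $\aleph_0$. Its monad is $T=Id+\cM$, with the sum of multisets as multiplication. Let $e:T\ra T$ fix the first summand and, on the second, raise all non-zero multiplicities to $\aleph_0$. This is an idempotent morphism of monads. Indeed, the multiplication law is trivial on an outer multiset of total multiplicity $1$. On any other, both sides give the union of the inner supports, taken with multiplicity $\aleph_0$. So the monad $Id+\Pc$ is a retract of $T$. It is therefore weakly cartesian, accessible, and weakly preserves wide pullbacks. But it is not analytic.
\end{enumerate}

\section{Retracts of analytic functors}\label{secret}

The examples in Subsection \ref{examples} suggest that the statement of \cite{AV} might hold up to retracts. We show that one more condition is needed, and that it does not follow from the others.

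We say that $F$ \emph{lifts endomorphisms} if for every element $x$ there is a morphism $p:y\ra x$ with the following property: for every endomorphism $f$ of $x$, there is an automorphism $g$ of $y$ with $fp=pg$.

\begin{theorem}\label{retract}
\begin{enumerate}
\item A functor $F:\cK\ra Set$ is a retract of an analytic functor if and only if it is bounded, weakly preserves wide pullbacks, and lifts endomorphisms.
\item There is an endofunctor of $Set$ that preserves $\aleph_1$-filtered colimits and weakly preserves wide pullbacks, but is not a retract of any analytic functor.
\end{enumerate}
\end{theorem}

For the second part we use a monoid with freely adjoined quotients. Given a set $\Omega$ of \emph{atoms}, define the set $\Sigma$ of \emph{letters} inductively. Atoms are letters, and for any non-empty words $a,b$ of letters there is a new letter $\lk a,b\rk$. Let $M(\Omega)$ be the monoid with generators $\Sigma$ and relations
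\[ \lk a,b\rk\,b=a. \]
This construction is functorial in $\Omega$. The following lemma is proved in the Appendix.

\begin{lemma}\label{nosolution}
Let $\Omega$ be uncountable. There are no elements $\beta$ and $c_w,d_w$ $(w\in\Omega)$ of $M(\Omega)$ such that
\[ c_w\beta=\beta w,\qquad c_wd_wm\beta=m\beta=d_wc_wm\beta \]
for all $w\in\Omega$ and all $m$ in the submonoid generated by $\{c_v,d_v:v\in\Omega\}$.
\end{lemma}

{\it Proof of Theorem \ref{retract}.} 1. The functor $\cK(A,-)/G$ lifts endomorphisms: for $x=[u]$ take $p=u:[1_A]\ra[u]$. So analytic functors satisfy all three conditions. A retraction of functors induces a retraction of their categories of elements, and the three conditions pass along it.

For the converse we may assume, by Theorem \ref{wide}, that $F=\cK(A,-)/S$. Choose $p:y\ra[1_A]$ as in the definition, with $y\in F(B)$, and let $G$ be the automorphism group of $y$. For $s\in S$ we have $sp\in pG$. So $[u]\mapsto[up]$ is a natural transformation $F\ra\cK(B,-)/G$. It has the left inverse $[v]\mapsto F(v)(y)$.

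2. Put $\Omega=2^\omega$ and $M=M(\Omega)$. Truncation of sequences induces homomorphisms $\varphi_n:M\ra M(2^n)$. They separate the elements of $M$. Indeed, two words involve only finitely many atoms, and for large $n$ some function $2^n\ra\Omega$ undoes the truncation on these atoms.

Let $A=\coprod_nM(2^n)$, a countable set. For $m\in M$ define $\hat m:A\ra A$ by $\hat m(z)=z\varphi_n(m)$, for $z\in M(2^n)$. The assignment $m\mapsto\hat m$ is injective and reverses products. Let $S$ consist of the functions $\hat a$, for non-empty words $a$. By the defining relations of $M$, it is a right simple semigroup. The functor $F=Set(A,-)/S$ weakly preserves wide pullbacks by Lemma \ref{basic}. Being a colimit of countable powers, it preserves $\aleph_1$-filtered colimits.

Suppose that $F$ lifts endomorphisms, and let $p:[q]\ra[1_A]$ witness this. Replacing $q$ by $qs$, we may assume that $q\in qS$. Then $pq\in pqS=S$, say $pq=\hat\beta$. Similarly, $gq\in gqS=qS$ for every automorphism $g$ of $[q]$. So for each atom $w$ we can choose an automorphism $g_w$ of $[q]$ and $c_w,d_w\in M$ with
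\[ \hat wp=pg_w,\qquad g_wq=q\hat c_w,\qquad g_w^{-1}q=q\hat d_w. \]
It follows that $\hat w\hat\beta=\hat\beta\hat c_w$ and $q\hat c_w\hat d_w=q=q\hat d_w\hat c_w$. If $m$ is a product of elements $c_v$ and $d_v$, then $q\hat m=gq$ for some automorphism $g$. Therefore
\[ \hat\beta\hat m\hat c_w\hat d_w=\hat\beta\hat m=\hat\beta\hat m\hat d_w\hat c_w. \]
Reversing the products, we get the equations excluded by Lemma \ref{nosolution}. By part 1, $F$ is not a retract of an analytic functor.\eop

\section{Appendix}

We prove Lemma \ref{nosolution} by letting $M=M(\Omega)$ act on the set $\Sigma^*$ of words. The empty word is denoted by $\varepsilon$.

Let $<$ be the least transitive relation on letters such that $s<\lk a,b\rk$ whenever $s$ is a letter of the word $a$ or of the word $b$. It is well founded, and every letter has finitely many predecessors. A set of letters is \emph{closed} if it is downward closed for $<$. We say that a letter \emph{occurs} in $t_1\ldots t_k$ only when it is one of the $t_i$.

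By recursion on the letter $t$ we define functions $x\mapsto t\cdot x$ on $\Sigma^*$. For a word $a=t_1\ldots t_k$, we write $a\cdot x$ for $t_1\cdot(\ldots(t_k\cdot x))$. We put
\[ t\cdot x=\left\{\begin{array}{ll}
a\cdot y & \mbox{if $t=\lk a,b\rk$ and $x=b\cdot y$,}\\
tx & \mbox{otherwise.}
\end{array}\right. \]
Along with the recursion we verify that $t\cdot(-)$ is injective, and that its values begin with a letter $\leq t$. The inductive hypothesis makes $y$ unique in the first clause. Each clause is injective, and the values of the first begin with a letter $<t$, whereas those of the second begin with $t$.

The defining relations of $M$ are respected, so we have an action of $M$. Call $t_1\ldots t_k$ \emph{reduced} if $t_i\cdot(t_{i+1}\ldots t_k)=t_i\ldots t_k$ for all $i$. If $ur$ is reduced, then $ur=u\cdot r$.

\begin{lemma}\label{words}
Let $v$ and $x$ be words.
\begin{enumerate}
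\item The words $v\cdot x$ and $vx$ represent the same element of $M$. Hence $(v\cdot x)\cdot r=v\cdot(x\cdot r)$ for every word $r$.
\item The word $v\cdot x$ is reduced if and only if $x$ is.
\item Let $T$ be closed, let $v,u\in T^*$, and let $r$ be a word that does not begin with a letter of $T$. Then $v\cdot u\in T^*$ and $v\cdot(ur)=(v\cdot u)r$.
\item If a letter $s$ occurs in $x$ but not in $v\cdot x$, then $s<t$ for some letter $t$ occurring in $v$.
\end{enumerate}
\end{lemma}

{\it Proof.} Each statement reduces to the case where $v$ is a single letter $t$, and is clear for atoms. Let $t=\lk a,b\rk$, and assume the statements for $a$ and $b$.

In the second clause of the definition, 1 and 2 are immediate. In the first clause, $a\cdot y$ represents $ay=tby$, which equals $tx$ in $M$. Also, $a\cdot y$ is reduced if and only if $y$ is, and this holds if and only if $x=b\cdot y$ is.

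For 3, every word is uniquely of the form $ur$ as in the statement. By hypothesis, $a$ and $b$ act only on the first factor of this decomposition. So $ur=b\cdot y$ holds exactly when $y=u_1r$ with $u_1\in T^*$ and $u=b\cdot u_1$. Thus the same clause applies to $ur$ and to $u$, and in either case the claim follows.

For 4, only the first clause can remove a letter. Apply 3 to the closed set $T=\{s:s<t\}$. It shows that the same letters outside $T$ occur in $b\cdot y$, in $y$, and in $a\cdot y$.\eop

{\it Proof of Lemma \ref{nosolution}.} Suppose that such elements exist, and fix words representing them. Let $W$ be the set of words $(m\beta)\cdot\varepsilon$, for $m$ as in the statement. These words are reduced. For every $w$, the elements $c_w$ and $d_w$ act on $W$ as mutually inverse permutations.

Choose a finite closed set $T_w$ containing $w$ and the letters of $\beta$, $c_w$ and $d_w$. By the $\Delta$-system lemma, there is an uncountable set of atoms $w$ for which any two of the sets $T_w$ meet in the same set $D$. This set is finite and closed, and it contains the letters of $\beta$.

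Let $\pi(x)$ be the longest prefix of $x$ that lies in $D^*$. The set $P=\pi(W)$ is countable. For each $u\in P$ choose $x_u=ur_u\in W$ with $\pi(x_u)=u$. Only countably many letters occur in the words $x_u$, and the sets $T_w\setminus D$ are pairwise disjoint. So we can choose one of our atoms $w\notin D$ such that no letter of $T_w\setminus D$ occurs in any $x_u$. We write $T,c,d$ for $T_w,c_w,d_w$.

No word $r_u$ begins with a letter of $T$. By Lemma \ref{words}(3), for $e\in\{c,d\}$ and $u\in P$ we have
\[ e\cdot u\in T^*,\qquad e\cdot x_u=(e\cdot u)r_u. \]
Let $L$ be the set of letters outside $D$ that occur in at least one of these words $e\cdot u$. It is a subset of the finite set $T\setminus D$. It is non-empty. Indeed, $u_0=\beta\cdot\varepsilon$ belongs to $W\cap D^*$, hence to $P$, and
\[ c\cdot u_0=(\beta w)\cdot\varepsilon=\beta\cdot w=u_0w. \]

Let $s$ be a maximal element of $L$, say occurring in $e\cdot u$. Let $e'$ be the other member of the pair $c,d$. Write $e\cdot x_u=u'r$, where $u'=\pi(e\cdot x_u)\in P$. Then $s$ occurs in $r$. The word $u'r$ lies in $W$, so it is reduced, and Lemma \ref{words}(1) gives
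\[ x_u=e'\cdot(u'r)=e'\cdot(u'\cdot r)=(e'\cdot u')\cdot r. \]
The letter $s$ does not occur in $x_u$. By Lemma \ref{words}(4), we have $s<t$ for some letter $t$ occurring in $e'\cdot u'$. Since $D$ is closed and $s\notin D$, we have $t\notin D$. Thus $t\in L$, contrary to the maximality of $s$.\eop

\end{document}
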